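\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[A short proof of the 4/5-law for Burgers equation]
{A short proof of the strong 4/5-law for stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao and Kuksin on the third moment of increments of stationary solutions
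to the space-periodic stochastic Burgers equation. For positive viscosity $\nu$ it consists of two applications of
Ito's formula and requires no a priori estimates. The inviscid case follows by compactness. The proof also lowers
the viscous error at separation $l$ from $O(\sqrt{\nu l})$ to $O(\nu)$, with an explicit constant.
\end{abstract}

\maketitle

\section{The 4/5 law}

Consider a stationary, homogeneous and isotropic turbulent flow $u(t,x)$ which dissipates energy at the mean
rate $\eps$. Kolmogorov's theory of 1941 predicts that
\[
\EE\Big[\big(u(t,x+r)-u(t,x)\big)\cdot\tfrac r{|r|}\Big]^3\approx-\tfrac45\,\eps|r|
\]
when $|r|$ is small compared with the scale of the force and large compared with the scale of dissipation;
see \cite{Fr}. For the stochastic 3d Navier--Stokes system an averaged form of this law was derived in \cite{Bedr}
from an unproved hypothesis on the solutions.

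In the one-dimensional model given by the stochastic Burgers equation, the constant $4/5$ becomes $12$. This has
long been known in the physics literature (see \cite{Pol,EV}), and Gao and Kuksin \cite[Theorem~4.1]{GK} proved it
under the name of the \emph{strong 4/5-law}. Their theorem says that a stationary solution with viscosity $\nu>0$
satisfies
\begin{equation}\label{law}
\EE\int\big(u(t,x+l)-u(t,x)\big)^3dx=-12\,\eps^Bl+o(l)\quad\text{as }\nu\to0,
\end{equation}
where $\eps^B$ is its dissipation rate. Here $l$ is small and $l\ge L(\nu)$, for an arbitrary function $L$ with
$L(\nu)\to0$ and $L(\nu)/\nu\to\infty$. The remainder which they obtain is $O(l^3)+O(\sqrt{\nu l})$. They also
prove the law for the stationary entropy solution of the inviscid equation, with remainder $O(l^3)$. An exposition
is given in \cite[Section~10]{Kuk}.

The starting point of \cite{GK}, as of the other derivations of such laws, is the Karman--Howarth--Monin identity.
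The difficulty is to show that the viscous term in this identity is negligible at all scales $l\gg\nu$. In
\cite{GK} that term is bounded by the Cauchy--Schwarz inequality, using estimates for a Sobolev norm and for the
second structure function. These come from the theory of \cite{Bor,BK}, which is built on a stochastic version of
Oleinik's maximum principle for $u_x$. Galerkin approximations and further moment bounds serve to justify the identity.

Our proof uses none of these estimates. The viscous term is at most a constant times $\nu\,\EE|u_x|_1^2$, so it is
enough to control the total variation of $u$. For a stationary solution this takes one computation: Ito's formula
for $\int(u_x^+)^3dx$. The resulting bound also justifies the identity and gives the compactness needed for the
inviscid limit. We find that the remainder in \eqref{law} is at most
\[
B_1l^3+25\,B_1^{2/3}\nu\qquad\text{for all }\ 0\le l\le1,\ \ 0\le\nu\le1,
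\]
where $B_1$ is the intensity of the gradient of the force, defined in \eqref{B}.

Several ideas below are borrowed. The one-sided control of $u_x$ goes back to Oleinik \cite{Ol}, and it is used to
bound the total variation in \cite{Bor,BK}. Replacing a maximum principle by an integral estimate for a power of
the positive part is a standard device for parabolic equations. Our computation may also be viewed as testing the
master equation for the law of $u_x$, studied by E and Vanden Eijnden \cite{EV}, against a convex function.
Identity \eqref{KHM} is relation (4.4) of \cite{GK}. We reach it by averaging over the separation from the outset,
as is done in \cite{Bedr}. The convergence of the stationary measures as $\nu\to0$ is known, see
\cite[Section~8]{EKMS} and \cite[Section~8.5]{BK}, but we include its short proof.

Section~\ref{s2} describes the equation and lists the facts about it which we quote. Section~\ref{s3} contains the
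bound on the total variation. In Section~\ref{s4} we deduce the law, stated there as Theorem~\ref{main}.

\medskip
\noindent{\it Notation.} Functions of $x$ are defined on $S^1=\R/\Z$, and integrals in $x$ without limits are over
$S^1$. We write $a^+=\max(a,0)$ and $v^l(x)=v(x+l)$. The spaces $L_p$ and $H^m$ consist of functions with zero
mean, and their norms are $|v|_p$ and $\|v\|_m=|\partial_x^mv|_2$. The set of Borel probability measures on $X$
is $\cP(X)$, weak convergence in it is denoted by $\rightharpoonup$, and $\lan f,\mu\ran=\int f\,d\mu$.

\section{Stochastic Burgers equation}\label{s2}

\subsection{The setting}
As in \cite{GK}, we study solutions with zero mean of
\begin{equation}\label{eq}
u_t+uu_x-\nu u_{xx}=\partial_t\xi,\qquad \xi(t,x)=\sum_{s\in\Z\setminus\{0\}}b_s\beta_s(t)e_s(x),\qquad x\in S^1 .
\end{equation}
The $\beta_s$ are independent standard Wiener processes, $e_k=\sqrt2\cos2\pi kx$ and $e_{-k}=\sqrt2\sin2\pi kx$
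for $k\ge1$, and the real coefficients $b_s$ satisfy
\begin{equation}\label{B}
B_0>0,\quad B_5<\infty,\qquad\text{where}\quad B_m=\sum|2\pi s|^{2m}b_s^2 .
\end{equation}
For $0<\nu\le1$ the equation is well posed in $H^1$, and $u^\nu(t;v)$ denotes the solution with initial value $v$.
There is a unique stationary measure $\mu_\nu$. A \emph{stationary solution} is one whose initial value is
independent of $\xi$ and has law $\mu_\nu$. It has this law at all times, and its trajectories are a.s.\ continuous
in $H^4$. See \cite[Chapters 1 and 3]{BK}. We do not assume that any of its moments is finite.

\subsection{Ito's formula}
Along a stationary solution $u$ the drift $\nu u_{xx}-uu_x$ is continuous in $H^2$, so $u$ is an Ito process in
this Hilbert space. Let $F:H^2\to\R$ be a $C^2$-functional such that $F$, $dF$ and $d^2F$ are uniformly continuous
on bounded sets. Then Ito's formula \cite[Theorem~4.32]{DZ} states that
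\begin{equation}\label{Ito}
F(u(t))-F(u(0))=\int_0^t\cL F(u(\tau))\,d\tau+M_t,
\end{equation}
where
\[
\cL F(v)=dF(v)(\nu v_{xx}-vv_x)+\tfrac12\sum b_s^2\,d^2F(v)(e_s,e_s),
\]
and $M$ is a continuous local martingale with $M_0=0$ and quadratic variation
$\int_0^t\sum b_s^2\,(dF(u(\tau))e_s)^2d\tau$.

\subsection{Entropy solutions}\label{s23}
This subsection is needed only for the case $\nu=0$. Viscous solutions with the same force do not move apart in $L_1$:
\begin{equation}\label{contr}
|u^\nu(t;v)-u^\nu(t;v')|_1\le|v-v'|_1,\qquad v,v'\in H^1
\end{equation}
(see \cite[Section~3]{Kuk}). For $v\in H^2$ the \emph{entropy solution} is defined as the limit
\begin{equation}\label{lim}
u^0(t;v)=\lim_{\nu\to0}u^\nu(t;v),
\end{equation}
which exists a.s.\ in $L_1$. Extended by continuity to $v\in L_1$, these solutions still obey \eqref{contr} and
form a Markov process in $L_1$ with a unique stationary measure $\mu_0$; see \cite[Chapter~8]{BK}. The
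\emph{stationary entropy solution} is the one with law $\mu_0$. We quote this qualitative theory, which defines the
object of the inviscid law, but none of the estimates used to construct it.

\section{The total variation of stationary solutions}\label{s3}

For $v\in H^1$ put
\[
V=V(v)=\int v_x^+\,dx .
\]
We have $\int v_x\,dx=0$, and $v(y)-v(x)=\int_x^yv_x\le V$ whenever $x\le y\le x+1$. As $v$ is periodic with zero
mean, it follows that
\begin{equation}\label{V}
|v_x|_1=2V,\qquad \max v-\min v\le V,\qquad |v|_\infty\le V.
\end{equation}

\begin{lemma}\label{key}
Let $K=(3B_1)^{1/3}$. Then $\lan V^4,\mu_\nu\ran\le K^4$ for every $\nu\in(0,1]$.
\end{lemma}

\begin{proof}
Consider
\[
\Phi(v)=\int(w^+)^3dx,\qquad w=v_x .
\]
The function $(a^+)^3$ has a Lipschitz second derivative and $H^2\subset C^1$, so $\Phi$ is admissible in
\eqref{Ito}. For $v\in H^4$,
\[
\cL\Phi(v)=3\int(w^+)^2\big(\nu w_{xx}-w^2-vw_x\big)dx+3\int w^+\sum b_s^2(e_s')^2\,dx .
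\]
Integration by parts gives
\[
\int(w^+)^2w_{xx}\,dx=-2\int w^+w_x^2\,dx\le0,\qquad -3\int(w^+)^2vw_x\,dx=\int(w^+)^4dx .
\]
Also $\sum b_s^2(e_s')^2\le2B_1$. Hence, by the inequalities of Jensen and Young,
\begin{equation}\label{Lyap}
\cL\Phi\le-2\int(w^+)^4dx+6B_1V\le-2V^4+2K^3V\le\tfrac32\,(K^4-V^4).
\end{equation}

It remains to average \eqref{Lyap} over $\mu_\nu$. Since $\Phi$ is not known to be integrable, we use
$F=e^{-\delta\Phi}$ with $\delta>0$. By the convexity of the exponential,
\[
\cL F\ge-\delta F\,\cL\Phi\ge\tfrac32\,\delta\,F\,(V^4-K^4).
\]
Both $F$ and $FV^4$ are bounded, because $\Phi\ge V^3$. Insert this inequality in \eqref{Ito}, written for a
stationary solution at the time $\min(1,\inf\{t:\|u(t)\|_4\ge n\})$, and take the expectation. As $n\to\infty$,
bounded convergence and stationarity yield
\[
0=\EE F(u(1))-\EE F(u(0))\ge\tfrac32\,\delta\,\lan F(V^4-K^4),\mu_\nu\ran .
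\]
So $\lan e^{-\delta\Phi}V^4,\mu_\nu\ran\le K^4$. Now let $\delta\to0$ and use monotone convergence.
\end{proof}

\begin{corollary}\label{conv}
$\mu_\nu\rightharpoonup\mu_0$ in $\cP(L_3)$ as $\nu\to0$.
\end{corollary}

\begin{proof}
By \eqref{V} and Helly's theorem the sets $\{V\le R\}$ are precompact in $L_3$, and by the lemma
$\mu_\nu\{V>R\}\le(K/R)^4$. So the measures $\mu_\nu$ are tight. It suffices to show that any limit $\mu$ along a
sequence $\nu\to0$ is stationary for the inviscid equation, since then $\mu=\mu_0$.

Take $t>0$ and a bounded Lipschitz function $g$ on $L_1$, and set $g_\nu(v)=\EE g(u^\nu(t;v))$. By \eqref{contr}
the functions $g_\nu$, $\nu\ge0$, are uniformly bounded and uniformly Lipschitz in the $L_1$-norm. By \eqref{lim},
$g_\nu\to g_0$ on the dense set $H^2$, and hence uniformly on each set $\{V\le R\}$. Therefore, along our sequence,
\[
\lan g_0,\mu\ran=\lim\lan g_0,\mu_\nu\ran=\lim\lan g_\nu,\mu_\nu\ran=\lim\lan g,\mu_\nu\ran=\lan g,\mu\ran ,
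\]
where the third equality is the stationarity of $\mu_\nu$. Thus $\mu$ is stationary.
\end{proof}

\section{Strong form of the 4/5-law}\label{s4}

Fix $l\in[0,1]$ and denote
\[
s_{3,l}(v)=\int(v^l-v)^3dx,\qquad S^\nu_{3,l}=\lan s_{3,l},\mu_\nu\ran,\qquad
G(l)=\sum b_s^2\,\frac{\sin2\pi sl}{2\pi s}.
\]
So $S^\nu_{3,l}$ is the left-hand side of \eqref{law}. Expanding the cube and shifting $x$, we see that
\begin{equation}\label{cube}
s_{3,l}(v)=3\int v^2\,(v^l-v^{-l})\,dx .
\end{equation}

Let $\nu>0$ and let $u$ be a stationary solution. We apply Ito's formula to
\[
Q(v)=\tfrac12\int v\,Av\,dx,\qquad (Av)(x)=\int_{x-l}^{x+l}v(y)\,dy .
\]
The operator $A$ is symmetric, $Ae_s=\frac{\sin2\pi sl}{\pi s}\,e_s$ and $(Av)_x=v^l-v^{-l}$. One integration by
parts and \eqref{cube} give
\begin{align*}
\cL Q(v)&=\int\big(\tfrac12v^2-\nu v_x\big)(v^l-v^{-l})\,dx+G(l)\\
&=\tfrac16\,s_{3,l}(v)-\nu\int v_x\,(v^l-v^{-l})\,dx+G(l).
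\end{align*}
By \eqref{V},
\begin{equation}\label{bounds}
|s_{3,l}(v)|\le V^3,\qquad \Big|\int v_x\,(v^l-v^{-l})\,dx\Big|\le2V^2,
\end{equation}
and also $|Q(v)|\le V^2$ and $|dQ(v)e_s|\le2V$. Lemma~\ref{key} then shows that all terms in \eqref{Ito} with
$F=Q$ are integrable and that $M$ is a martingale. Taking the expectation and using stationarity, we get
$\lan\cL Q,\mu_\nu\ran=0$. This is the Karman--Howarth--Monin identity
\begin{equation}\label{KHM}
S^\nu_{3,l}+6G(l)=6\nu\,\EE\int u_x\,(u^l-u^{-l})\,dx .
\end{equation}
By \eqref{bounds} and the lemma, the modulus of its right-hand side is at most
$12\nu\lan V^2,\mu_\nu\ran\le12K^2\nu$. Since $12\cdot3^{2/3}<25$,
\begin{equation}\label{est}
\big|S^\nu_{3,l}+6G(l)\big|\le25\,B_1^{2/3}\nu .
\end{equation}

Next let $\nu\to0$. The functional $s_{3,l}$ is continuous on $L_3$. It is uniformly integrable with respect to the
measures $\mu_\nu$, since $\lan|s_{3,l}|^{4/3},\mu_\nu\ran\le K^4$ by \eqref{bounds} and the lemma. By
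Corollary~\ref{conv} it is $\mu_0$-integrable and $S^\nu_{3,l}\to S^0_{3,l}$. Hence \eqref{est} holds for $\nu=0$ too.

Finally, $0\le y-\sin y\le y^3/6$ for $y\ge0$, so
\[
0\le 6B_0l-6G(l)\le B_1l^3 .
\]
Together with \eqref{est} this proves the theorem of Gao and Kuksin in the following explicit form.

\begin{theorem}\label{main}
Assume \eqref{B}. For all $0\le\nu\le1$ and $0\le l\le1$, estimate \eqref{est} holds and
\begin{equation}\label{final}
\big|S^\nu_{3,l}+6B_0l\big|\le B_1l^3+25\,B_1^{2/3}\nu .
\end{equation}
In particular:

1) Let $L(\nu)\to0$ and $L(\nu)/\nu\to\infty$ as $\nu\to0$. For $l\ge L(\nu)$, stationary solutions with $\nu>0$ satisfy
\[
S^\nu_{3,l}=-6B_0l+o(l),\qquad\text{where}\quad
\frac{|o(l)|}{l}\le B_1l^2+25\,B_1^{2/3}\frac{\nu}{L(\nu)}\to0\quad\text{as }\ \nu,l\to0 .
\]
This bound on the remainder depends only on $L$ and on the force.

2) The stationary entropy solution satisfies $S^0_{3,l}=-6G(l)=-6B_0l+O(l^3)$.
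\end{theorem}

To write the result as \eqref{law}, apply \eqref{Ito} to $F(v)=\frac12|v|_2^2$, for which
$\cL F=\frac12B_0-\nu\|v\|_1^2$. Again $F$ is integrable and $M$ is a martingale by Lemma~\ref{key}. So the
dissipation rate $\eps^B=\nu\,\EE\|u\|_1^2$ equals $B_0/2$, and $6B_0=12\eps^B$.

\begin{remark}
In \cite{GK} the law is stated for $l\in[L(\nu),c]$, with $c$ a constant depending on the force. There, as here,
the symbol $o(l)$ absorbs a term $O(l^3)$, so it has to be read with $l\to0$ as well as $\nu\to0$. This cannot be
avoided: for a fixed $l>0$, \eqref{est} shows that $S^\nu_{3,l}+6B_0l\to6(B_0l-G(l))>0$. If $B_0l$ is replaced by
$G(l)$, then by \eqref{est} the remainder is $o(l)$ as $\nu\to0$ uniformly in $l\in[L(\nu),1]$.
\end{remark}

\begin{remark}
The order $\nu$ in \eqref{est} is optimal. Let $\nu>0$ and $25B_1^{2/3}B_0^{-1}\nu\le l\le(B_0/B_1)^{1/2}$. Then
\eqref{final} gives
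\[
-8B_0l\le S^\nu_{3,l}\le-4B_0l,
\]
which is the weak 4/5-law of \cite{GK} for stationary solutions. By \eqref{V},
$|u^l-u|_4^4\le V^3|u^l-u|_1\le2lV^4$. So the Cauchy--Schwarz inequality implies that
$(4B_0l)^2\le2lK^4\,\EE|u^l-u|_2^2$. Since $\int u_x(u^r-u^{-r})\,dx=\partial_r|u^r-u|_2^2$, integrating
\eqref{KHM} we obtain
\[
\frac1l\int_0^l\big(S^\nu_{3,r}+6G(r)\big)dr=\frac{6\nu}l\,\EE|u^l-u|_2^2\ge48B_0^2K^{-4}\,\nu .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bedr}
J.~Bedrossian, M.~Coti Zelati, S.~Punshon-Smith and F.~Weber,
\emph{A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D
Navier--Stokes equations}, Comm. Math. Phys. \textbf{367} (2019), 1045--1075.

\bibitem{Bor}
A.~Boritchev, \emph{Sharp estimates for turbulence in white-forced generalised Burgers equation},
Geom. Funct. Anal. \textbf{23} (2013), 1730--1771.

\bibitem{BK}
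A.~Boritchev and S.~Kuksin, \emph{One-Dimensional Turbulence and the Stochastic Burgers Equation},
Mathematical Surveys and Monographs 255, AMS, Providence, 2021.

\bibitem{DZ}
G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{EKMS}
W.~E, K.~Khanin, A.~Mazel and Ya.~Sinai, \emph{Invariant measures for Burgers equation with stochastic forcing},
Ann. of Math. \textbf{151} (2000), 877--960.

\bibitem{EV}
W.~E and E.~Vanden Eijnden, \emph{Statistical theory for the stochastic Burgers equation in the inviscid limit},
Comm. Pure Appl. Math. \textbf{53} (2000), 852--901.

\bibitem{Fr}
U.~Frisch, \emph{Turbulence: The Legacy of A.~N.~Kolmogorov}, Cambridge University Press, 1995.

\bibitem{GK}
P.~Gao and S.~Kuksin, \emph{Weak and strong versions of the Kolmogorov 4/5-law for stochastic Burgers equation},
arXiv:2209.14288.

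\bibitem{Kuk}
S.~Kuksin, \emph{Stochastic 1d Burgers equation as a model for hydrodynamical turbulence}, arXiv:2310.10105.

\bibitem{Ol}
O.~A.~Oleinik, \emph{Discontinuous solutions of non-linear differential equations},
Uspekhi Mat. Nauk \textbf{12} (1957), no.~3, 3--73.

\bibitem{Pol}
A.~M.~Polyakov, \emph{Turbulence without pressure}, Phys. Rev. E \textbf{52} (1995), 6183--6188.

\end{thebibliography}

\end{document}
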